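\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\uu}{{\mathcal U}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{{\varepsilon}}
\newtheorem{thm}{Theorem}
\newtheorem{prb}{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Sharp bounds for maximal degrees in subgraphs of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least possible maximum degree of an induced subgraph of the Kneser graph $KG(n,k)$ on $m>\binom{n-1}{k-1}$ vertices. For $m=\binom{n-1}{k-1}+1$ we show that it has order $\binom{n-k-2}{k-1}$ for all $n>2k$, with a constant that tends to $\frac12$ as $k/n\to0$ and to $1$ as $k/n\to\frac12$. For all $m$ up to a fixed small fraction of $\binom nk$ we prove a lower bound that is attained for certain $m$ and is always within $O\big(\binom{n-k-2}{k-2}\big)$ of the truth. This improves results of Frankl and Kupavskii and of Chau, Ellis, Friedgut and Lifshitz.
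\end{abstract}
\maketitle

\section{Introduction}
Fix integers $n>2k\ge4$. The vertices of the Kneser graph $KG(n,k)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, and its edges are the disjoint pairs. It has $N:=\binom nk$ vertices and is regular of degree $D:=\binom{n-k}k$. For $\ff\subset\binom{[n]}k$ we write $e(\ff)$ and $d(\ff)$ for the number of edges and the maximum degree of the subgraph induced by $\ff$. We write $\ff(\bar i)$ for the family of members of $\ff$ that avoid $i$.

A \emph{star} consists of all $k$-sets through a given element. By the Erd\H os--Ko--Rado theorem \cite{EKR}, every family larger than a star spans an edge. Motivated by Huang's theorem on the hypercube \cite{Hua}, Friedgut asked how small $d(\ff)$ can be when $|\ff|=\binom{n-1}{k-1}+1$. Frankl and Kupavskii \cite{FK} posed the question for every size.

\begin{prb}
Find $d(m,n,k)$, the minimum of $d(\ff)$ over all $\ff\subset\binom{[n]}k$ with $|\ff|=m$ and $e(\ff)>0$.
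\end{prb}

\begin{thm}[\cite{FK}]\label{thmfk}
If $k\ge k_0$, $n\ge64k^2$ and $m\ge4\big(\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+2\big)$, then
\begin{equation}\label{eqfk}
d(m,n,k)\ge\frac{m-\binom{n-2}{k-2}}{2\binom{n-2}{k-1}}\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}.
\end{equation}
\end{thm}

Let $\uu_J$ be the family of $k$-sets that meet $J$. If $|J|=r$, then $\uu_J$ is a union of $r$ stars, and its size and maximum degree are
$$u_r:=\binom nk-\binom{n-r}k,\qquad \Delta_r:=\binom{n-k}k-\binom{n-k-r+1}k.$$
We also put
$$N_r:=u_r-u_{r-1}=\binom{n-r}{k-1},\qquad D_r:=\Delta_r-\Delta_{r-1}=\binom{n-k-r+1}{k-1},\qquad\rho_r:=\frac{k-1}{n-k-r+1}.$$
The strongest earlier result for $m>\binom{n-1}{k-1}$ is due to Chau, Ellis, Friedgut and Lifshitz.

\begin{thm}[\cite{CEFL}]\label{thmcefl}
Let $t\ge2$ and $n\ge10^4(t-1)^5k$. If $|\ff|\ge u_{t-1}$ and $\ff$ is not a union of $t-1$ stars, then
$$d(\ff)\ge\Big(1-O\big(\sqrt{t^3k/n}\big)\Big)\frac{t-1}t\cdot\frac DN|\ff|.$$
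\end{thm}

Our first result replaces $t^5$ by $t$ and gives an exact inequality.

\begin{thm}\label{thmmain}
There is an absolute constant $C$ such that the following holds for all $k,t\ge2$ and $n\ge Ctk$. Let $\ff\subset\binom{[n]}k$ satisfy $|\ff|=u_t-\gamma N_t$ with $0\le\gamma\le1$, and suppose that $\ff$ is not a union of $t-1$ stars. Then
\begin{equation}\label{eqmain}
d(\ff)\ge\Delta_t-\frac{t-1}t\,\gamma\,(1+\rho_t)D_t.
\end{equation}
\end{thm}

The theorem covers all $m$ with $\binom{n-1}{k-1}<m\le N/(4C)$. For $t=2$ it is \eqref{eqfk} with the last term multiplied by $\gamma/2\le\frac12$. Thus, for $u_1<m\le u_2$, a stronger form of Theorem~\ref{thmfk} holds for every $k\ge2$ as soon as $n\ge2Ck$. Theorem~\ref{thmfk} also applies to some $m<\binom{n-1}{k-1}$, which we do not consider.

\medskip
{\bf Tightness.} Equality in \eqref{eqmain} is attained for $\gamma=0$ and for $\gamma=t(k-1)/(n-t)$. For every $m=u_t-\gamma N_t$ with $0\le\gamma<1$ and $n\ge Ctk$, a construction in Section~\ref{secopt} gives
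\begin{equation}\label{eqasym}
d(m,n,k)=\Delta_t-\Big(\frac{t-1}t\gamma+O\Big(\frac kn\Big)\Big)D_t
\end{equation}
with an absolute implied constant. The relative error here is $O(k/(tn))$, compared with $O(\sqrt{t^3k/n})$ in Theorem~\ref{thmcefl}.

\medskip
None of these theorems applies when $n$ is a small multiple of $k$. In that range the answer to Friedgut's question has a different form. For instance, it equals $1$ when $n=2k+1$ (cf.\ \cite{BD}).

\medskip
{\bf Example.} Let $\mathcal M$ consist of the sets containing $\{1,2\}$ and the sets that contain exactly one of $1,2$ and avoid $3$. Then $|\mathcal M|=\binom{n-2}{k-2}+2\binom{n-3}{k-1}$, which exceeds $\binom{n-1}{k-1}$ because $n>2k$. Moreover, $d(\mathcal M)=\binom{n-k-2}{k-1}$.

\medskip
Our second result shows that $\mathcal M$ gives the right order of magnitude for all $n>2k$. It also gives the asymptotics at both ends of the range.

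\begin{thm}\label{thmall}
Put $R(n,k):=d\big(\binom{n-1}{k-1}+1,n,k\big)\big/\binom{n-k-2}{k-1}$.
\begin{enumerate}
\item There is an absolute constant $c>0$ such that $c\le R(n,k)\le1$ for all $n>2k\ge4$.
\item If $n\ge2Ck$, then $\frac12\le R(n,k)\le\frac12+O(k/n)$.
\item $R(n,k)\to1$ as $k/n\to\frac12$.
\end{enumerate}
\end{thm}

{\bf Remark.} It is natural to guess that $R(n,k)\ge\frac12$ for all $n>2k$. This is false: in Section~\ref{secopt} we show that $R(n,k)<0.44$ when $k$ is large and $k/n$ is close to $0.233$. We do not determine the asymptotics of $R(n,k)$ when $k/n$ tends to a fixed point of $(0,\frac12)$, nor the best constant in the error term of \eqref{eqasym}.

\medskip
Part (1) is a short consequence of a removal lemma of Das and Tran \cite{DT}. Popova \cite{Pop} recently proved an analogue of it for tensor powers of a triangle. The main work lies in Theorem~\ref{thmmain} and in part (3). The plan for Theorem~\ref{thmmain}, which is to locate the popular elements and then use expander mixing between their stars, comes from \cite{FK,CEFL}.

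\section{Simple bounds}\label{secsimple}
Expectations, inner products and norms are taken with respect to the uniform probability measure, and $\|\cdot\|$ is the $L^2$-norm. The function $x_i$ indicates whether a set contains $i$.

Let $|X|=v$ and $a,b\le v/2$. Every function on $\binom Xa$ has an orthogonal decomposition $f=f^{=0}+\dots+f^{=a}$ into \emph{levels}. Level $j$ is spanned by the products $(x_{i_1}-x_{i_2})\cdots(x_{i_{2j-1}}-x_{i_{2j}})$ with distinct indices, and levels $0,\dots,j$ together form the polynomials of degree at most $j$ (see \cite{Fil2}). We use $f^{\le j}$ and $f^{\ge j}$ for the corresponding partial sums.

For a function $f$ on $\binom Xb$ and $A\in\binom Xa$, let $T_{a,b}f(A)$ be the average of $f$ over the $b$-sets disjoint from $A$. The adjoint of $T_{a,b}$ is $T_{b,a}$, and $T_{a,b}$ multiplies each of the products above by $(-1)^j\prod_{i=0}^{j-1}\frac{b-i}{v-a-i}$. Hence $T_{a,b}$ preserves levels, and
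\begin{equation}\label{eqspec}
\|T_{a,b}f^{=j}\|\le\sigma^j\|f^{=j}\|,\qquad\text{where }\ \sigma=\frac{\max\{a,b\}}{v-\max\{a,b\}}.
\end{equation}
We write $T=T_{k,k}$ for $X=[n]$, and $\rho=k/(n-k)$. The eigenvalue $\lambda_j$ of $T$ on level $j$ has sign $(-1)^j$, with $\lambda_1=-\rho$ and $|\lambda_j|\le\rho^j$. If $f$ is the indicator of $\ff$, then $A\in\ff$ has degree $D\cdot Tf(A)$.

\begin{lem}\label{lemlevel}
Let $1\le a\le v/2$ and $f:\binom Xa\to\{0,1\}$. Put $\mu=\E f$ and $\alpha_i=\E[f\mid x_i=1]$. Then $\|f^{=1}\|^2\ge\frac av\sum_i(\alpha_i-\mu)^2$. If $\alpha_i\le\tau\le1$ for all $i$, then $\|f^{=1}\|^2\le3\tau^{1/3}\mu$, and consequently
\begin{equation}\label{eqspread}
\|T_{b,a}f-\mu\|\le\sigma\sqrt{3\tau^{1/3}+\sigma^2}\,\|f\|.
\end{equation}
\end{lem}
\begin{proof}
Write $L=f^{=1}=\sum c_ix_i$ with $\sum c_i=0$. Conditioning on $x_i=1$ gives $c_i=\frac{v-1}{v-a}(\alpha_i-\mu)$. Also $\|L\|^2=\frac{a(v-a)}{v(v-1)}\sum c_i^2$. This proves the first claim.

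Since $\mu$ is the average of the $\alpha_i$, the extra hypothesis gives $\mu\le\tau$ and $|c_i|\le2\tau$. The fourth moment of a sum sampled without replacement is at most that of the sum sampled with replacement \cite[Theorem 4]{Hoe}. Thus
$$\E L^4\le\frac av\sum c_i^4+3\Big(\frac av\sum c_i^2\Big)^2\le8\tau^2\|L\|^2+12\|L\|^4.$$
By H\"older's inequality, $\|L\|^8=\langle f,L\rangle^4\le\mu^3\E L^4$. If $\|L\|^2=w\mu$, so that $w\le1$, we get $w^3\le8\tau^2+12w\mu\le20\tau$. Finally, \eqref{eqspread} follows from \eqref{eqspec}.
\end{proof}

\begin{lem}\label{lemfkn}
There is an absolute constant $K\ge1$ with the following property. If $1\le a\le v/8$ and $g:\binom Xa\to\{0,1\}$ satisfies $\E g\le\frac34$, then $\|g-\sum_{i\in S}x_i\|\le K\|g^{\ge2}\|$ for some $S\subset X$.
\end{lem}
\begin{proof}
For $a=1$ the function $g$ itself has this form. Let $a\ge2$ and $h=\|g^{\ge2}\|$. Filmus \cite[Theorem 3.1]{Fil1} proved that $g$ or $1-g$ is within distance $O(h)$ of $M=\max_{i\in S}x_i$ for some $S$ with $|S|\le\max\{1,O(hv/a)\}$. We may assume that $h$ is smaller than a suitable absolute constant, since otherwise $S=\emptyset$ satisfies the lemma. As $\E M\le\frac18+O(h)$ and $\E(1-g)\ge\frac14$, it is $g$ that is close to $M$. For $Z=\sum_{i\in S}x_i$ we have $\|Z-M\|^2\le\E Z(Z-1)\le|S|(|S|-1)(a/v)^2=O(h^2)$.
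\end{proof}

\begin{lem}\label{lemdt}
There is an absolute constant $c>0$ such that, for all $n>2k\ge4$, every $\ff\subset\binom{[n]}k$ of size $\binom{n-1}{k-1}$ satisfies $e(\ff)\ge c\binom{n-k-2}{k-1}\min_i|\ff(\bar i)|$.
\end{lem}
\begin{proof}
Write $e(\ff)=\beta\binom{n-1}{k-1}\binom{n-k-1}{k-1}$. By \cite[Theorem 1.2]{DT} there is an absolute constant $C_0>1$ such that, if $\beta\le\frac{n-2k}{(20C_0)^2n}$, then $\ff$ differs from some star in at most $2C_0\beta\frac n{n-2k}\binom{n-1}{k-1}$ sets. For larger $\beta$ we use $|\ff(\bar i)|\le|\ff|$. In both cases
$$\min_i|\ff(\bar i)|\le(20C_0)^2\beta\frac n{n-2k}\binom{n-1}{k-1}.$$
It remains to note that $\frac{n-2k}n\binom{n-k-1}{k-1}=\frac{n-k-1}n\binom{n-k-2}{k-1}\ge\frac25\binom{n-k-2}{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmall} (1) and (2)]
The upper bound in (1) is given by $\mathcal M$. A family larger than a star has a subfamily $\ff$ of size $\binom{n-1}{k-1}$ that spans an edge. For each $i$, every edge of $\ff$ has an end in $\ff(\bar i)$. Hence $0<e(\ff)\le d(\ff)\min_i|\ff(\bar i)|$, and Lemma~\ref{lemdt} gives the lower bound.

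Applying Theorem~\ref{thmmain} to this $\ff$, with $t=2$ and $\gamma=1$, gives
$$d(\ff)\ge\frac{1-\rho_2}2\binom{n-k-1}{k-1}=\frac12\binom{n-k-2}{k-1}.$$
The upper bound in (2) follows from Proposition~\ref{propupper} below with $t=2$ and $\gamma=1-1/N_2$.
\end{proof}

\section{Proof of Theorem~\ref{thmmain}}
The theorem will follow from Lemmas~\ref{lempop} and~\ref{lemkey}. Fix $\tau>0$ so that $\zeta:=4\tau^{1/6}$ satisfies $40K\zeta\le1$, and then take $C$ large. Thus $t\rho$ is smaller than any prescribed absolute constant, and we use this without further comment. We may assume that
\begin{equation}\label{eqassume}
d(\ff)\le\Delta_t-\frac{t-1}t\gamma D_t.
\end{equation}

We have
$$\frac{u_j}N=1-\prod_{i=0}^{j-1}\Big(1-\frac k{n-i}\Big),\qquad\frac{\Delta_{j+1}}D=1-\prod_{i=0}^{j-1}\Big(1-\frac k{n-k-i}\Big).$$
These formulas and their differences show that, for $j\le16t$,
\begin{equation}\label{eqest}
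0\le\frac{\Delta_{j+1}}D-\frac{u_j}N=O(t\rho^2),\qquad\frac{N_j}N=\rho+O(t\rho^2),\qquad\frac{D_j}D=\rho+O(t\rho^2).
\end{equation}
Let $f$ be the indicator of $\ff$. Put $\mu=\E f\le tk/n$ and $\alpha_i=\E[f\mid x_i=1]$. Since $|\ff|=u_{t-1}+(1-\gamma)N_t$, we obtain from \eqref{eqassume} and \eqref{eqest} that
\begin{equation}\label{eqgap}
d(\ff)/D\le\mu-(1-\gamma/t)\rho+O(t\rho^2)\le\mu-0.4\rho.
\end{equation}
Let $J=\{i:\alpha_i\ge\tau\}$ and $r=|J|$. Let $u$, $f^+$ and $f^-$ be the indicators of $\uu_J$, $\ff\setminus\uu_J$ and $\uu_J\setminus\ff$, respectively, so that $f=u+f^+-f^-$.

\begin{lem}\label{lempop}
We have $\alpha_i\ge\frac13$ for all $i\in J$. Moreover, $t\le r\le16t$ and $|\ff|\le u_r$.
\end{lem}
\begin{proof}
Let $i\in J$. The density of $\ff(\bar i)$ in $\binom{[n]\setminus\{i\}}k$ is $\beta=\mu+\rho(\mu-\alpha_i)\le2\mu$. We average the degree over the members of $\ff$ containing $i$, and apply \eqref{eqspec} to $T_{k-1,k}$ on $[n]\setminus\{i\}$. This gives
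$$d(\ff)/D\ge\beta-2\rho\sqrt{\beta/\alpha_i}\ge\mu-\rho\alpha_i-2\rho\sqrt{2\mu/\tau}.$$
By \eqref{eqgap}, $\alpha_i\ge\frac13$. Lemma~\ref{lemlevel} now gives $\frac kn\cdot\frac r{16}\le\|f^{=1}\|^2\le\mu\le\frac{tk}n$, so $r\le16t$.

The density of $f^+$ in every star is at most $\tau$. Thus $\|Tf^+-\E f^+\|\le\zeta\rho\|f^+\|$ by \eqref{eqspread}. On sets avoiding $J$ we have $Tu=\Delta_{r+1}/D\ge\E u$. Therefore
$$\langle f^+,Tf\rangle=\langle f^+,Tu\rangle+\langle Tf^+,f^+-f^-\rangle\ge\mu\,\E f^+-\zeta\rho\|f^+\|\,\|f^+-f^-\|.$$
By \eqref{eqgap}, the left side is at most $(\mu-0.4\rho)\E f^+$. Hence $0.16\,\E f^+\le\zeta^2(\E f^++\E f^-)$, and so $\E f^+\le\frac12\E f^-$. It follows that $|\ff|\le u_r$, with equality only if $\ff=\uu_J$. The hypotheses of the theorem now force $r\ge t$.
\end{proof}

\begin{lem}\label{lemkey}
Put $\gamma_r=(u_r-|\ff|)/N_r$. Then
$$d(\ff)\ge\Delta_r-\frac{r-1}r\gamma_r(1+3\rho_r)D_r.$$
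If $\gamma_r\le1$, then the same holds with $\rho_r$ in place of $3\rho_r$.
\end{lem}
\begin{proof}
We work on the ground set $Y=[n]\setminus J$ and put $v=n-r$ and $a=k-1$. Then $N_r=\binom va$, $D_r=\binom{v-a}a$, and $\rho_r=\frac a{v-a}\in[\rho/2,\rho]$.

For $P\subset J$ with $|P|\le k$, define $z_P$ on $\binom Y{k-|P|}$ by $z_P(B)=(u-f)(P\cup B)$. For $P\ne\emptyset$ this is an indicator function. The function $z:=-z_\emptyset$ is the restriction of $f^+$ to $\binom Yk$. For $i\in J$ put
$$g_i=z_{\{i\}},\qquad\delta_i=\E g_i,\qquad\beta_i=1-\delta_i,\qquad h_i=\|g_i^{\ge2}\|,\qquad H^2=\sum_{i\in J}h_i^2.$$
At most an $r\rho$-fraction of the star of $i$ meets $J\setminus\{i\}$. Hence $\beta_i\ge\alpha_i-r\rho\ge\frac14$.

Let $n_\ell=\binom v{k-\ell}/N_r$ and $c_\ell=\binom{v-a}{k-\ell}/D_r$. Then $n_1=c_1=1$, $c_0=(1-\rho_r)n_0$ and $n_0\le1/\rho$. For $1\le\ell\le\min\{r,k\}$ we have
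\begin{equation}\label{eqcl}
c_\ell\le(2\rho)^{\ell-1},\qquad\frac{c_\ell}{n_\ell}=\prod_{j=1}^{\ell-1}\Big(1+\frac a{v-2a+j}\Big)\le1+4\rho(\ell-1).
\end{equation}
Counting the sets in which $\ff$ and $\uu_J$ differ, we get
$$\gamma_r=\delta+\kappa-\xi,\qquad\text{where}\quad\delta=\sum_{i\in J}\delta_i,\quad\kappa=\sum_{|P|\ge2}n_{|P|}\E z_P,\quad\xi=n_0\E z.$$

If $A\in\binom Ya$ and $A\cup\{i\}\in\ff$, then the degree of $A\cup\{i\}$ is
$$\Delta_r-D_r\sum_{P\subset J\setminus\{i\}}c_{|P|}T_{a,k-|P|}z_P(A).$$
We average over such $A$, which means integrating against $(1-g_i)/\beta_i=1-(g_i-\delta_i)/\beta_i$. Summing the results over $i\in J$ gives
\begin{equation}\label{eqsum}
r\,\frac{\Delta_r-d(\ff)}{D_r}\le\sum_{P\subset J}(r-|P|)c_{|P|}\E z_P+\sum_{i\in J}\sum_{P\subset J\setminus\{i\}}Q_{i,P},
\end{equation}
where $Q_{i,P}=-c_{|P|}\beta_i^{-1}\langle g_i-\delta_i,T_{a,k-|P|}z_P\rangle$.

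By \eqref{eqcl}, $(r-\ell)c_\ell\le(r-\frac32)n_\ell$ for $\ell\ge2$. So the first sum in \eqref{eqsum} is at most
\begin{equation}\label{eqmean}
(r-1)\delta+\big(r-\tfrac32\big)\kappa-r(1-\rho)\xi\le(r-1)\gamma_r-\frac{\kappa+\xi}2.
\end{equation}
We split the second sum according to $|P|$. The terms with $|P|=1$ will give a saving proportional to $H^2$. Together with the saving in \eqref{eqmean}, it will absorb all other terms.

\medskip
{\bf Terms with $|P|=1$.} Let $\Lambda$ be the maximum of $1$ and the numbers $\sqrt{\delta_i\delta_j/(\beta_i\beta_j)}$ with $i\ne j$. Since $\beta_i\ge\frac14$ and $\delta_i\delta_j-\beta_i\beta_j=\delta_i+\delta_j-1$, we have
\begin{equation}\label{eqlambda}
\Lambda\le3\qquad\text{and}\qquad\Lambda\le1+8\max\{0,\delta-1\}.
\end{equation}
Moreover,
$$(\beta_i+\beta_j)^2\frac{\delta_i\delta_j}{\beta_i\beta_j}=4\delta_i\delta_j+(\delta_i-\delta_j)^2\frac{\delta_i\delta_j}{\beta_i\beta_j}\le\Lambda^2(\delta_i+\delta_j)^2.$$
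Write $\|g_i^{=1}\|^2=y_i^2\beta_i\delta_i$ with $0\le y_i\le1$. Then $h_i^2=(1-y_i^2)\beta_i\delta_i\le2(1-y_i)\delta_i$, so $y_i\delta_i\le\delta_i-h_i^2/2$. By \eqref{eqspec},
\begin{align*}
Q_{i,\{j\}}+Q_{j,\{i\}}&\le\Big(\frac1{\beta_i}+\frac1{\beta_j}\Big)\Big(\rho_ry_iy_j\sqrt{\beta_i\delta_i\beta_j\delta_j}+\rho_r^2h_ih_j\Big)\\
&\le\rho_r\Lambda(y_i\delta_i+y_j\delta_j)+8\rho_r^2h_ih_j\le\rho_r\Lambda(\delta_i+\delta_j)-\frac{\rho_r}4(h_i^2+h_j^2).
\end{align*}
Summing over pairs, we see that these terms contribute at most
\begin{equation}\label{eqone}
(r-1)\rho_r\Lambda\delta-r\rho H^2/16.
\end{equation}

{\bf Terms with $|P|\ge2$.} Put $b=k-|P|$. For $B\in\binom Yb$, let $U\phi(B)$ be the average of $\phi$ over the $a$-sets containing $B$. The operator $U$ is a contraction in $L^2$. If $\phi=\sum w_jx_j$ with $\sum w_j=0$, then
$$T_{b,a}\phi(B)=-\frac a{v-b}\sum_{j\in B}w_j,\qquad U\phi(B)=\frac{v-a}{v-b}\sum_{j\in B}w_j.$$
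Thus $T_{b,a}=-\rho_rU$ on level $1$, and
$$T_{b,a}(g_i-\delta_i)=-\rho_rU(g_i-\delta_i)+(T_{b,a}+\rho_rU)g_i^{\ge2}.$$
The first summand is at most $\rho$ in absolute value everywhere. The second has norm at most $2\rho h_i$. Hence $Q_{i,P}\le4\rho c_{|P|}\big(\E z_P+2h_i\sqrt{\E z_P}\big)$.

By \eqref{eqcl}, $\sum_{|P|\ge2}c_{|P|}\E z_P\le2\kappa$ and $\sum_{|P|\ge2}c_{|P|}\le2r^2\rho$. Applying Cauchy--Schwarz in $i$ and in $P$, we see that these terms contribute at most
\begin{equation}\label{eqtwo}
8r\rho\kappa+16r\rho\sqrt{r\rho H^2\kappa}.
\end{equation}

{\bf Terms with $P=\emptyset$.} By Lemma~\ref{lemfkn}, $g_i=g'+g''$ with $g'=\sum_{j\in S}x_j$ and $\|g''\|\le Kh_i$. In particular, $\E g'\le K+1$. Pointwise we have $T_{k,a}g'\le\frac{|S|a}{v-k}=\frac v{v-k}\E g'$, and so $T_{k,a}g'-\E g'\le2(K+1)\rho$.

The density of $z$ in every star of $\binom Yk$ is at most $2\tau$. Thus $\|T_{a,k}z-\E z\|\le\zeta\rho\|z\|$ by \eqref{eqspread}. Therefore
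$$\langle g_i-\delta_i,T_{a,k}z\rangle=\langle T_{k,a}g'-\E g',z\rangle+\langle g'',T_{a,k}z-\E z\rangle\le2(K+1)\rho\,\E z+K\zeta\rho h_i\sqrt{\E z}.$$
Recall that $\E z=\xi/n_0$ and $c_0\le n_0\le1/\rho$. So these terms contribute at most
\begin{equation}\label{eqzero}
8(K+1)r\rho\xi+4K\zeta\sqrt{r\rho H^2\xi}.
\end{equation}

Both $16r\rho$ and $4K\zeta$ are at most $0.1$, and $0.1\sqrt{xy}\le x/32+0.08y$ for $x,y\ge0$. Hence the sum of \eqref{eqtwo} and \eqref{eqzero} is at most $r\rho H^2/16+(\kappa+\xi)/4$. Combining this with \eqref{eqsum}, \eqref{eqmean} and \eqref{eqone}, we obtain
$$r\,\frac{\Delta_r-d(\ff)}{D_r}\le(r-1)(\gamma_r+\rho_r\Lambda\delta)-\frac\xi4.$$
Since $\delta\le\gamma_r+\xi$, it follows from \eqref{eqlambda} that $\Lambda\delta\le3\gamma_r+3\xi$. If $\gamma_r\le1$, then $\Lambda\le1+8\xi$, and so $\Lambda\delta\le\gamma_r+11\xi$. As $11r\rho\le\frac14$, both claims follow.
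\end{proof}

If $r=t$, then $\gamma_r=\gamma\le1$ and Lemma~\ref{lemkey} gives \eqref{eqmain}. It remains to rule out $r>t$.

Put $\theta_j=D_j/N_j$. This sequence decreases, since $\theta_{j+1}/\theta_j=1-\rho_j^2$. Hence
$$\Delta_r-\Delta_t=\sum_{j=t+1}^r\theta_jN_j\ge\theta_r(u_r-u_t).$$
With $b=1-\frac1r+3\rho$, Lemma~\ref{lemkey} now gives
$$d(\ff)\ge\Delta_r-b\theta_r(u_r-u_t+\gamma N_t)\ge\Delta_t+\theta_r\big((1-b)(u_r-u_t)-b\gamma N_t\big).$$
We have $1-b\ge0.9/r$. By \eqref{eqest}, $u_r-u_t\ge0.9(r-t)N_t$. Since $t\ge2$, we also have $b\le\frac{t-1}t+0.6\frac{r-t}r$. Therefore
$$d(\ff)>\Delta_t-\frac{t-1}t\gamma\,\theta_rN_t\ge\Delta_t-\frac{t-1}t\gamma D_t,$$
which contradicts \eqref{eqassume}. \qed

\section{Proof of Theorem~\ref{thmall} (3)}
We first prove a junta lemma. It is a slice analogue of a consequence of Bourgain's theorem \cite{Bou}. Its proof adapts the hypercontractive argument of Friedgut \cite{Fri}, which Wimmer \cite{Wim} and Filmus \cite{Fil2} carried over to the slice.

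Permutations of $[n]$ act on functions on $\binom{[n]}k$ as isometries that preserve levels. For $Y\subset[n]$ let $\LL_Y=\sum_{\{a,b\}\subset Y}(1-(ab))$, where $(ab)$ is a transposition. We use two known facts. First, $\LL_{[n]}$ acts on level $j$ as multiplication by $j(n+1-j)$; see \cite{Fil2}. Second, for every $q$ there is a constant $A_q$ such that
\begin{equation}\label{eqhyp}
\|\phi^{\le q}\|_4\le A_q\|\phi^{\le q}\|\qquad\text{for all functions $\phi$ on }\tbinom{[n]}k,\quad n/3\le k\le n/2.
\end{equation}
This follows from the first fact and the theorem of Lee and Yau \cite{LY} (see \cite[Section 6]{Fil2}) that, for these $k$, the operator $e^{-s\LL_{[n]}/n}$ is a contraction from $L^2$ to $L^4$ for some absolute constant $s$.

Let $\E_Jf(A)$ be the average of $f$ over the $k$-sets $B$ with $B\cap J=A\cap J$.

\begin{lem}\label{lemjunta}
For every $\delta>0$ there is an $M$ with the following property. Let $n$ be sufficiently large, let $\eta>0$ be sufficiently small, and let $n/3\le k\le n/2$. If $f:\binom{[n]}k\to\{0,1\}$ satisfies
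\begin{equation}\label{eqstable}
\sum_j\min\{1,j\eta\}\,\|f^{=j}\|^2\le2\eta,
\end{equation}
then $\|f-\E_Jf\|^2\le\delta$ for some $J$ with $|J|\le M$.
\end{lem}
\begin{proof}
We choose a large integer $q$ and then a small $\tau>0$, both depending only on $\delta$. We assume that $(16q+128)\eta\le\tau<1$. Put $g=f^{\le q}$ and $I_{ab}=\|g-(ab)g\|^2$. By \eqref{eqstable},
$$\|f-g\|^2\le\frac2q,\qquad\sum_{\{a,b\}}I_{ab}=2\langle g,\LL_{[n]}g\rangle\le2n\sum_{j\le q}j\|f^{=j}\|^2\le4n.$$
Choose $c$ with $\sum_{a\ne c}I_{ac}\le8$. Let $J=\{a\ne c:I_{ac}>\tau/9\}$ and $Y=[n]\setminus J$. Then $|J|\le72/\tau=:M$. The identity $(ab)=(ac)(bc)(ac)$ and the triangle inequality give $I_{ab}\le\tau$ for all $a,b\in Y$.

On level $j$ we have $0\le\LL_Y\le\LL_{[n]}\le jn$. The orthogonal projection onto the kernel of $\LL_Y$ is $\E_J$. The non-zero eigenvalues of $\LL_Y$ are at least $|Y|\ge n/2$, by the first fact applied to the slices of $Y$.

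Let $\pi_s$ be the continuous-time random walk that starts at the identity and is multiplied on the right by each transposition of $Y$ at rate $1$. As an operator, $\E\pi_s=e^{-s\LL_Y}$. Put $Z_s=\|g-\pi_sg\|^2$ and $s_0=\eta/n$. For $s\le s_0$, \eqref{eqstable} gives
\begin{equation}\label{eqz1}
\E Z_s\le\E\|f-\pi_sf\|^2=2\langle f,(1-e^{-s\LL_Y})f\rangle\le4\eta.
\end{equation}
On the other hand,
\begin{equation}\label{eqz2}
\E Z_{s_0}\ge2(1-e^{-\eta/2})\|g-\E_Jg\|^2\ge\frac\eta2\|g-\E_Jg\|^2.
\end{equation}

A step by $(ab)$ moves $\pi_sg$ by a vector of squared norm $I_{ab}$. Let $w_{ab}$ be the resulting change in $Z_s$. Then $|w_{ab}|\le2\sqrt{Z_sI_{ab}}+I_{ab}$. Summing over the pairs in $Y$, we get
$$\sum w_{ab}=2\langle\pi_s\LL_Yg,g\rangle\le2qn,\qquad\sum w_{ab}^2\le32nZ_s+8n\tau.$$
Hence
$$\frac d{ds}\E Z_s^2=\E\Big[2Z_s\sum w_{ab}+\sum w_{ab}^2\Big]\le(4q+32)n\,\E Z_s+8n\tau.$$
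Integrating and using \eqref{eqz1}, we find that $Z:=Z_{s_0}$ satisfies $\E Z^2\le9\tau\eta$.

The function $\phi=f-\pi_{s_0}f$ takes values in $\{0,\pm1\}$, and $Z=\|\phi^{\le q}\|^2$. By \eqref{eqhyp},
$$Z=\langle\phi,\phi^{\le q}\rangle\le\|\phi\|_{4/3}\|\phi^{\le q}\|_4\le A_q\|\phi\|^{3/2}Z^{1/2}.$$
So $Z^{2/3}\le A_q^{4/3}\|\phi\|^2$. By H\"older's inequality and \eqref{eqz1},
$$\E Z\le(\E Z^{2/3})^{3/4}(\E Z^2)^{1/4}\le5A_q\tau^{1/4}\eta.$$
Together with \eqref{eqz2}, this gives $\|f-\E_Jf\|\le\|f-\E_Jg\|\le\sqrt{2/q}+\sqrt{10A_q\tau^{1/4}}$. For suitable $q$ and $\tau$ this is at most $\sqrt\delta$.
\end{proof}

We turn to part (3). Put $p=k/n$ and $\eta=1-\rho=\frac{n-2k}{n-k}$. As $p\to\frac12$, we have $n\to\infty$, $\eta\to0$ and
$$\eta D=\binom{n-k-1}k=(1+o(1))\binom{n-k-2}{k-1}.$$
Suppose that (3) fails. Then for some $\eps>0$ there is a sequence of pairs $(n,k)$ with $p\to\frac12$, and of families $\ff$, such that
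\begin{equation}\label{eqcontra}
|\ff|=\binom{n-1}{k-1},\qquad0<d(\ff)\le(1-\eps)\eta D.
\end{equation}
Let $f$ be the indicator of $\ff$. Put $\omega=\langle f,Tf\rangle$, so that $\omega\le\eta/2$. Since $\E f=p$ and $p^2=\rho p(1-p)$, we have
\begin{equation}\label{eqhoff}
\omega=\sum_{j\ge1}(\rho+\lambda_j)\|f^{=j}\|^2.
\end{equation}
Using $\rho+\lambda_j\ge1-\rho^j-\eta\ge\frac12\min\{1,j\eta\}-\eta$, we see that $f$ satisfies \eqref{eqstable}.

\begin{lem}\label{lemfew}
We have $\omega=o(\eta)$.
\end{lem}
\begin{proof}
Fix $\delta>0$ and take $J$ from Lemma~\ref{lemjunta}. Its size is bounded along the sequence. For $P\subset J$, let $\beta_P$ be the density of $\ff$ among the $k$-sets $A$ with $A\cap J=P$.

For a uniformly random ordered edge $(A,B)$ of $KG(n,k)$ we have
\begin{equation}\label{eqodd}
\Pr[f(A)=f(B)]=1-2p+2\omega\le2\eta.
\end{equation}
The event that $A\cap J=P$ and $B\cap J=J\setminus P$ has probability $2^{-|J|}+o(1)$. Conditioned on it, each of $A$ and $B$ is uniform among the sets with the given trace on $J$. Hence
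\begin{equation}\label{eqdual}
\beta_P+\beta_{J\setminus P}=1+o(1).
\end{equation}

Next, fix $i\in J$ and consider the Kneser graph on $\binom{[n]\setminus\{i\}}k$, which has degree $\eta D$. Let $f_0$ be the restriction of $f$ to this graph, and let $\psi=T_{k,k}f_0$. By \eqref{eqcontra}, $\psi\le1-\eps$ wherever $f_0=1$.

In this graph, choose a random vertex $A$ and two independent random neighbours $B,B'$ of it. Form $A^+$ by replacing a random element of $A$ by $i$. Each of $(A^+,B)$ and $(A^+,B')$ is a uniformly random edge of $KG(n,k)$ conditioned on $i$ lying in its first end. That event has probability $p\ge\frac13$. If $f(B)\ne f(B')$, then one of these two values equals $f(A^+)$. Thus \eqref{eqodd} gives
$$2\eps\langle f_0,\psi\rangle\le2\,\E\,\psi(1-\psi)=\Pr[f(B)\ne f(B')]\le12\eta.$$
So both $A$ and $B$ lie in $\ff$ with probability $\langle f_0,\psi\rangle=o(1)$.

Let $P,Q$ be a partition of $J\setminus\{i\}$. The event that $A\cap J=P$ and $B\cap J=Q$ has probability $2^{1-|J|}+o(1)$. Conditioning on it, we get $\beta_P+\beta_Q\le1+o(1)$. By \eqref{eqdual}, this means that $\beta_P\le\beta_{P\cup\{i\}}+o(1)$. Iterating, for any disjoint $P,Q\subset J$ we obtain
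$$\beta_P\le\beta_{J\setminus Q}+o(1)=1-\beta_Q+o(1).$$

Therefore, for large $n$, every edge of $\ff$ has an end $A$ with $\beta_{A\cap J}<\frac23$. Since $\E_A\,\beta_{A\cap J}(1-\beta_{A\cap J})=\|f-\E_Jf\|^2\le\delta$, there are at most $3\delta N$ such sets $A$ in $\ff$. Each has degree at most $\eta D$, so $\omega=2e(\ff)/(ND)\le6\delta\eta$. As $\delta$ was arbitrary, the lemma follows.
\end{proof}

By Lemmas~\ref{lemdt} and~\ref{lemfew}, there is an $i$ such that $\nu:=|\ff(\bar i)|/N=o(1)$. Also $\nu>0$, because $\ff$ spans an edge. Write $f=x_i+f^+-f^-$, where $f^+$ and $f^-$ are indicators of disjoint families, each of density $\nu$. Their density in any star is at most $3\nu$. By Lemma~\ref{lemlevel}, the level-$1$ part of $f^+-f^-$ has squared norm $o(\nu)$. Its level-$0$ part vanishes. Hence $\|f^{\ge2}\|^2=(2-o(1))\nu$, and \eqref{eqhoff} gives
$$\omega\ge(\rho-\rho^3)\|f^{\ge2}\|^2=(4-o(1))\eta\nu.$$
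But every edge of $\ff$ has an end in $\ff(\bar i)$, so $\omega\le2\eta\nu$ by \eqref{eqcontra}. This contradiction completes the proof. \qed

\medskip
{\bf Remark.} The family $\binom{[n-1]}k$ has maximum degree $\binom{n-k-1}k$. So, as $k/n\to\frac12$, we have $d(m,n,k)=(1+o(1))\binom{n-k-1}k$ for all $\binom{n-1}{k-1}<m\le\binom{n-1}k$.

\section{Optimality of Theorem~\ref{thmmain}}\label{secopt}
Put $Y=[n]\setminus[t]$, $v=n-t$ and $a=k-1$. A set with at least two elements in $[t]$ has at most $\Delta_{t-1}=\Delta_t-D_t$ neighbours in $\uu_{[t]}$. So in the first two constructions we only need to examine sets with exactly one element in $[t]$.

Remove from $\uu_{[t]}$ all sets that contain $n$ and exactly one element of $[t]$. This deletes $\gamma N_t$ sets, where $\gamma=ta/v$. Every remaining set with exactly one element in $[t]$ loses
$$(t-1)\binom{v-a-1}{a-1}=(t-1)\rho_tD_t=\frac{t-1}t\gamma(1+\rho_t)D_t$$
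neighbours. Thus equality holds in \eqref{eqmain}. For $\gamma=0$, equality holds for $\uu_{[t]}$ itself.

The next proposition, together with Theorem~\ref{thmmain}, proves \eqref{eqasym}. It uses the colouring of sets by their sums, as in \cite{GS}.

\begin{prop}\label{propupper}
If $n\ge Ctk$ and $m=u_t-\gamma N_t$ with $0\le\gamma<1$, then
$$d(m,n,k)\le\Delta_t-\Big(\frac{t-1}t\gamma-\frac{4k}n\Big)D_t.$$
\end{prop}
\begin{proof}
Identify $Y$ with $\mathbb Z_v$. Take disjoint sets $I_1,\dots,I_t\subset\mathbb Z_v$ whose sizes differ by at most one and add up to $b=\lfloor\gamma(v-a+1)\rfloor$. Remove from $\uu_{[t]}$ each set $\{i\}\cup A$, with $A\in\binom Ya$, for which the sum of $A$ lies in $I_i$. Conditioning on all but one element of a random $A$ shows that at most $\frac b{v-a+1}N_t\le\gamma N_t$ sets are removed.

Fix a remaining set $\{i\}\cup A$, and put $I=\bigcup_{j\ne i}I_j$. Then $|I|\ge\frac{t-1}tb-1\ge\frac{t-1}t\gamma v-a-1$. By the same conditioning, a random $a$-subset of $Y\setminus A$ has its sum in $I$ with probability at least
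$$\frac{|I|-(2a-1)}v\ge\frac{t-1}t\gamma-\frac{3a}v\ge\frac{t-1}t\gamma-\frac{4k}n.$$
Each such subset accounts for a removed neighbour of $\{i\}\cup A$, and $Y\setminus A$ has $D_t$ subsets of size $a$. So any $m$ of the remaining sets form a suitable family.
\end{proof}

Finally, we show that \eqref{eqmain} does not extend to the whole range, for two different reasons.

First, it fails when $k/n$ is too large, already for $t=2$. Let $\mathcal A$ be the family of $k$-sets with at least two elements in $[4]$. Then
$$d(\mathcal A)=\binom{n-k-2}{k-2}=\frac{k-1}{n-2k}\binom{n-k-2}{k-1}.$$
If $k\to\infty$ and $k/n\to p$, then $|\mathcal A|/N\to p^2(6-8p+3p^2)$. This exceeds $p$ when $\frac{5-\sqrt{13}}6<p\le\frac12$, where $\frac{5-\sqrt{13}}6=0.2324\ldots$. For such $p$ we get $\limsup R(n,k)\le p/(1-2p)$. This is less than $\frac12$ for $p<\frac14$, and less than $0.44$ for $p=0.233$.

Second, it fails when $m/N$ is too large. Let $k=2$, $q=\lceil0.9n\rceil$ and $m=\binom q2$, with $n$ large. The corresponding $t$ is at most $0.6n$. Here $(1+\rho_t)D_t=N_t$ and $u_t-\Delta_t=n+t-2$, so the right side of \eqref{eqmain} is at least $m-1.6n$. However, $\binom{[q]}2$ has maximum degree $m-2q+3\le m-1.8n+3$.

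\begin{thebibliography}{99}
\bibitem{Bou} J. Bourgain, \emph{On the distribution of the Fourier spectrum of Boolean functions}, Israel J. Math. 131 (2002), 269--276.
\bibitem{BD} B. Bre\v sar and T. Dravec, \emph{On the dissociation number of Kneser graphs}, arXiv:2108.10801.
\bibitem{CEFL} H. T. Chau, D. Ellis, E. Friedgut and N. Lifshitz, \emph{On the maximum degree of induced subgraphs of the Kneser graph}, Combin. Theory 5 (2025), no.~1, \#16.
\bibitem{DT} S. Das and T. Tran, \emph{Removal and stability for Erd\H os--Ko--Rado}, SIAM J. Discrete Math. 30 (2016), 1102--1114.
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.
\bibitem{Fil1} Y. Filmus, \emph{Friedgut--Kalai--Naor theorem for slices of the Boolean cube}, Chicago J. Theoret. Comput. Sci. (2016); arXiv:1410.7834.
\bibitem{Fil2} Y. Filmus, \emph{An orthogonal basis for functions over a slice of the Boolean hypercube}, Electron. J. Combin. 23 (2016), P1.23.
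\bibitem{FK} P. Frankl and A. Kupavskii, \emph{Maximal degrees in subgraphs of Kneser graphs}, arXiv:2004.08718.
\bibitem{Fri} E. Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica 18 (1998), 27--35.
\bibitem{GS} R. L. Graham and N. J. A. Sloane, \emph{Lower bounds for constant weight codes}, IEEE Trans. Inform. Theory 26 (1980), 37--43.
\bibitem{Hoe} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.
\bibitem{Hua} H. Huang, \emph{Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture}, Ann. of Math. 190 (2019), 949--955.
\bibitem{LY} T.-Y. Lee and H.-T. Yau, \emph{Logarithmic Sobolev inequality for some models of random walks}, Ann. Probab. 26 (1998), 1855--1873.
\bibitem{Pop} E. Popova, \emph{On the minimum possible maximum degree of induced subgraphs of product graphs}, arXiv:2609.32903.
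\bibitem{Wim} K. Wimmer, \emph{Low influence functions over slices of the Boolean hypercube depend on few coordinates}, Proc. 29th IEEE Conference on Computational Complexity (2014), 120--131.
\end{thebibliography}

\end{document}
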